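\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Uniqueness and a sharp threshold for the self-similar blow-up patterns of a reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a complete classification of the good radial self-similar blow-up profiles of
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p
$$
in any dimension $N\geq1$, for $m>1$, $0<p\leq1$, $m+p\geq2$ and $\sigma>2(1-p)/(m-1)$. If $m+p>2$, there is \emph{exactly one} good profile with interface of Type I, as conjectured by Iagar and S\'anchez. If $m+p=2$, there is exactly one good profile for each admissible position of the interface. Moreover, a \emph{single exponent} $\sigma_*$ separates the range where some self-similar solution with interface blows up in the whole space from the range where all of them blow up only at space infinity. We bound $\sigma_*$ explicitly and compute it for $p=1$. We also show that uniqueness does not extend to all $p<m$.
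\end{abstract}

\noindent {\bf Mathematics Subject Classification 2020:} 35A24, 35B44, 35C06, 35K65, 34C12.

\smallskip

\noindent {\bf Keywords and phrases:} weighted reaction, blow-up, self-similar solutions, uniqueness, phase space analysis, competitive systems.

\section{Introduction}

This work is concerned with the blow-up patterns of the equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\mathbb{R}^N\times(0,T), \quad N\geq1,
\end{equation}
for exponents
\begin{equation}\label{range}
m>1, \qquad 0<p\leq1, \qquad m+p\geq2, \qquad \sigma>\frac{2(1-p)}{m-1}.
\end{equation}
Without the weight, a source with $p\leq1$ cannot make a bounded solution blow up. That equation was studied for $p<1$ by de Pablo and V\'azquez \cite{dPV90, dPV91}, who found that the sign of $m+p-2$ decides whether interfaces exist.

Iagar and S\'anchez discovered that the weight does produce self-similar blow-up. They worked in dimension $N=1$, with $p=1$ in \cite{IS19} and $p<1$ in \cite{IS20b, IS22}. The closest precedent of the present work is the paper by Iagar, Mu\~noz and S\'anchez \cite{IMS}, which treats $0<p<1$ in any dimension. Its main theorem gives at least one profile with each of two types of interface if $m+p>2$, at least one for each admissible interface point if $m+p=2$, and none if $m+p<2$. It also describes the profiles near the origin for $\sigma$ below some $\sigma_0$ and above some $\sigma_1$, neither of them quantified. The range $1\leq p<m$ is studied in \cite{IS21, ILS}, and blow-up rates and sets of general solutions have recently been considered in \cite{FIS}.

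Two questions were left open in these works and, as far as we know, have not been answered since. The first is whether the profile with interface of Type I is unique. It is posed in \cite{IS20b} and stated as a conjecture in \cite{IS22}. The second is whether the change between small and large $\sigma$ takes place at a single exponent. This is conjectured in \cite{ILS} for $1\leq p<m$; see also \cite{IS19}. We answer both in the affirmative in the whole range \eqref{range}.

\medskip

\noindent\textbf{Main results.} The solutions under study are
\begin{equation}\label{BSS}
u(x,t)=(T-t)^{-\alpha}f(\xi), \qquad \xi=|x|(T-t)^{\beta},
\end{equation}
where
$$
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)}, \qquad \beta=\frac{m-p}{\sigma(m-1)+2(p-1)},
$$
and $f$ solves
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
We write $\nu=mN-N+2$ and adopt the terminology of \cite{IMS}.

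\begin{definition}\label{def1}
Let $f$ be a positive solution to \eqref{ODE} on a maximal interval $(0,\xi_0)$, $\xi_0\leq\infty$. It is a \textbf{good profile} if one of the following holds as $\xi\to0$:
\begin{align}
&f(0)>0, \quad f'(0)=0, \label{Q1}\\
&f(\xi)\sim\left[\frac{m-1}{2m\nu}\right]^{1/(m-1)}\xi^{2/(m-1)}, \label{P2}\\
&f(\xi)\sim K\xi^{(\sigma+2)/(m-p)}, \quad K>0. \label{P0}
\end{align}
It has an \textbf{interface} if $\xi_0<\infty$ and $f(\xi_0)=(f^m)'(\xi_0)=0$. The interface is of \textbf{Type I} if $f(\xi)\sim C(\xi_0-\xi)^{1/(m-1)}$ and of \textbf{Type II} if $f(\xi)\sim C(\xi_0-\xi)^{1/(1-p)}$ as $\xi\to\xi_0$, with $C>0$.
\end{definition}

For $m+p=2$ the two types agree, and we set $\xi_{max}=(\beta^2/4m)^{1/(\sigma-2)}$. Our first theorem lists all the good profiles.

\begin{theorem}\label{th.class}
Assume \eqref{range}. Every good profile increases up to a single maximum and then decreases. For each $M>0$ there is exactly one good profile $f_M$ with maximum $M$. There are $M_*,M_c\in(0,\infty)$ with the following properties.
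\begin{enumerate}
\item $f_M$ satisfies \eqref{P0} if $M<M_*$, \eqref{P2} if $M=M_*$, and \eqref{Q1} if $M>M_*$.
\item If $M>M_c$, then $\xi_0<\infty$ and $(f_M^m)'(\xi_0)<0$, so $f_M$ has no interface.
\item Let $m+p>2$. Then $f_{M_c}$ has an interface of Type I. For $M<M_c$, the profile $f_M$ has an interface of Type II if $p<1$ and is positive on $(0,\infty)$ if $p=1$. In particular, there is \textbf{exactly one} good profile with interface of Type I.
\item Let $m+p=2$. Then $f_M$ has an interface for all $M\leq M_c$, and $M\mapsto\xi_0$ is an increasing homeomorphism of $(0,M_c]$ onto $(0,\xi_{max}]$. In particular, each point of $(0,\xi_{max}]$ is the interface point of \textbf{exactly one} good profile.
\end{enumerate}
\end{theorem}

\noindent\textbf{Classification with respect to $\sigma$.} The behavior of $f$ at the origin determines the blow-up set of \eqref{BSS}. It is the whole space under \eqref{Q1} or \eqref{P2}, while under \eqref{P0} blow-up takes place only at space infinity \cite{IMS}. It therefore remains to compare $M_*$ with $M_c$.

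\begin{theorem}\label{th.sigma}
Let $m>1$, $0<p\leq1$ and $m+p\geq2$. There is $\sigma_*=\sigma_*(m,p,N)>2(1-p)/(m-1)$ such that, for $\sigma$ as in \eqref{range}:
\begin{enumerate}
\item If $\sigma<\sigma_*$, then $M_*<M_c$, and $f_{M_c}$ satisfies \eqref{Q1}.
\item If $\sigma=\sigma_*$, then $M_*=M_c$, and $f_{M_c}$ satisfies \eqref{P2}.
\item If $\sigma>\sigma_*$, then $M_*>M_c$, and all the good profiles with interface satisfy \eqref{P0}.
\end{enumerate}
The number $\kappa_*=[\sigma_*(m-1)+2(p-1)]/(m-p)$ is strictly increasing in $p$, and continuous in $p$ where $m+p>2$. Moreover,
\begin{equation}\label{bound}
\sigma_*\leq\frac{2(1-p)+(m-p)\sqrt{2(mN-N+2)}}{m-1},
\end{equation}
with equality exactly when $p=1$.
\end{theorem}

Thus one can take $\sigma_0=\sigma_1=\sigma_*$ in \cite[Theorems 1.3 and 1.4]{IMS}. Together with the non-existence result of \cite{IMS} for $m+p<2$, the two theorems settle the classification of good profiles with interface in the whole range of that paper. For $p=1$ they prove the conjecture of \cite{ILS}, with $\sigma_*=\sqrt{2(mN-N+2)}$.

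Good profiles with interface also exist for $1<p<m$ \cite{IS21, ILS}, so one may ask whether uniqueness holds for every $p<m$. It does not. The next result is a perturbation of the multiplicity found in \cite{IS20a} for $p=m$.

\begin{theorem}\label{th.mult}
Let $N=1$, $m>1$ and let $j\geq1$ be an integer. There are $\sigma>0$ and $p\in(1,m)$ for which \eqref{ODE} has at least $j$ good profiles with interface of Type I.
\end{theorem}

We do not determine for which $p\in(1,m)$ uniqueness holds, and we have no formula for $\sigma_*$ when $p<1$.

\medskip

\noindent\textbf{Structure of the paper.} The reduction to a three-dimensional system and the use of shooting come from \cite{IS19, IS20b, IMS}. What we add are two comparison principles, one on each side of the maximum of a profile. Section \ref{sec.local} introduces the system. In Section \ref{sec.up} we observe that it is competitive where the profile increases, and use the non-ordering idea of Hirsch \cite{Hi88} to arrange the good profiles in a monotone family. Section \ref{sec.edge} describes how a profile can end. Section \ref{sec.comp} contains the main step, a comparison of decreasing profiles at points of equal logarithmic slope. The theorems are proved in Sections \ref{sec.proofs} and \ref{sec.mult}.

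\section{The phase space. Local analysis}\label{sec.local}

Throughout, $m$ and $N$ are fixed. We set
$$
a=\frac{m-1}{m}, \qquad b=\frac{1-p}{m}, \qquad \kappa=\frac1\beta, \qquad \gamma=\frac{m\alpha}{\beta}.
$$
Then
\begin{equation}\label{param}
0\leq b\leq a<1, \qquad a\gamma=\kappa+2, \qquad \sigma=\kappa+b\gamma,
\end{equation}
and in particular $\gamma>2$. We use $(\kappa,b)$ as parameters in place of $(\sigma,p)$. For fixed $p$, $\kappa$ increases from $0$ to $\infty$ as $\sigma$ runs over \eqref{range}. The case $m+p=2$ is $b=a$. Let
$$
X=\frac m\beta\xi^{-2}f^{m-1}, \qquad Y=\frac{m^2}{\beta}\xi^{-1}f^{m-2}f', \qquad Z=\frac m\beta\xi^{\sigma}f^{p-1}.
$$
With dots denoting derivatives in $s=\ln\xi$, Eq. \eqref{ODE} becomes
\begin{equation}\label{syst}
\left\{\begin{array}{l}
\dot X=aY-2X,\\[1mm]
\dot Y=\gamma-Z-NY-\dfrac YX\Big(1+\dfrac Ym\Big),\\[2mm]
\dot Z=Z\Big(\sigma-b\dfrac YX\Big).
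\end{array}\right.
\end{equation}
Conversely, an orbit in $\{X>0,\,Z>0\}$ has a unique parametrization for which
\begin{equation}\label{xi}
ZX^{b/a}=(m/\beta)^{1+b/a}\xi^{\ell}, \qquad \ell=\sigma-\frac{2b}{a}=\kappa\Big(1+\frac ba\Big),
\end{equation}
and so it corresponds to exactly one positive solution of \eqref{ODE}. We shall also use
$$
W=\frac1X, \qquad U=Z-\gamma, \qquad y=\frac YX=\frac{m\xi f'}{f}, \qquad h=\gamma-y,
$$
and $F=\xi^Nf(m+Y)=(m/\beta)\xi^{N-1}[(f^m)'+\beta\xi f]$. They satisfy
\begin{equation}\label{yF}
\dot y=-y(y+N-2)+W(h-Z), \qquad \dot F=\xi^Nf(\gamma+Nm-Z).
\end{equation}
Two facts will be used repeatedly.

$\bullet$ An orbit defined near $s=-\infty$ satisfies $y<\gamma$, and hence $\dot Z\geq\kappa Z$. Indeed, $\dot y\leq-y^2/2$ when $y\geq\gamma$, which forces backward blow-up at a finite $s$.

$\bullet$ On $\{Y=0\}$ we have $\dot Y=-U$. If also $U=0$, then $\ddot Y=-\sigma\gamma<0$, so $Y$ is negative on both sides of that point.

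\medskip

\noindent\textbf{Remark.} Nothing is lost by considering only the first interval of positivity. If a solution left zero at some $\xi_1>0$ with $(f^m)'(\xi_1)=0$, two integrations of the equation for $F$ would give $\int_{\xi_1}^{\xi}f\leq C(\xi-\xi_1)\int_{\xi_1}^{\xi}f$ near $\xi_1$, which is absurd.

\medskip

We call an orbit \emph{regular} if it is defined near $s=-\infty$ and $Y$ is positive and bounded there.

\begin{lemma}[Shape of regular orbits]\label{lem.shape}
On a regular orbit, $Y$ has exactly one zero $s_M$. We have $0<Y<\gamma/N$ for $s<s_M$ and $Y<0$ for $s>s_M$, and
\begin{equation}\label{ZM}
\gamma<Z(s_M)<\gamma\Big(1+\frac\sigma N\Big).
\end{equation}
\end{lemma}

\begin{proof}
While $Y>0$ we have $\frac{d}{ds}(e^{Ns}Y)<e^{Ns}(\gamma-Z)$ and $\dot Z\leq\sigma Z$. Integration from $-\infty$ gives
$$
Y<\frac\gamma N-\frac{Z}{N+\sigma}
$$
up to and including the first zero of $Y$. Such a zero exists, because the orbit can be continued while $Y>0$ and $Z$ grows exponentially. There $\dot Y\leq0$, so $U\geq0$, and the second fact above excludes $U=0$. Afterwards $U>0$, so $Y$ cannot return to zero.
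\end{proof}

The point $(X_M,0,Z_M)$ reached at $s_M$ will be called the \emph{summit}, and the part $s\leq s_M$ the \emph{ascending arc}. We write $U_M=Z_M-\gamma$. The system has the critical point
$$
P_2=(X_*,Y_*,0), \qquad X_*=\frac{(m-1)\kappa}{2\nu}, \quad Y_*=\frac{m\kappa}{\nu}.
$$

\begin{lemma}[Behavior at the origin]\label{lem.origin}
A profile is good if and only if its orbit is regular. In that case $X$ tends to $\infty$, $X_*$ or $0$ as $s\to-\infty$, and $f$ satisfies \eqref{Q1}, \eqref{P2} or \eqref{P0}, respectively. Exactly one orbit gives \eqref{P2}. It leaves $P_2$ with slope $dY/dX=(\ell+2)/a$, satisfies $\dot X<0$, and its summit depends continuously on $(\kappa,b)$.
\end{lemma}

\begin{proof}
Under \eqref{Q1}, integration of \eqref{ODE} gives $Y\to\gamma/N$. Under \eqref{P2} or \eqref{P0}, $X$ is bounded near $-\infty$, so $Y<\gamma X$ is bounded above. Since $Z\to0$, we have $\dot Y>0$ at any zero of $Y$ near $-\infty$. Hence $Y$ has a constant sign there, which is positive because $f(0)=0$. Good profiles are therefore regular.

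Now take a regular orbit. On its ascending arc,
$$
\ddot X=a\dot Y-2\dot X, \qquad \ddot Y=c_2\dot X-c_1\dot Y-\dot Z,
$$
with $c_1=N+W(1+2Y/m)$ and $c_2=W^2Y(1+Y/m)\geq0$. Since $\dot Z>0$, once $\dot X\leq0$ and $\dot Y\leq0$, both are negative on the rest of the arc. This happens at the first zero of $\dot X$ following a positive value, since there $a\dot Y=\ddot X\leq0$. So $\{\dot X>0\}$ is an interval or is empty, and $X$ has a limit in $[0,\infty]$ as $s\to-\infty$. Recall that $Z\to0$ exponentially.

If $X\to\infty$, then $y\to0$ and $\dot X/X\to-2$. Thus $y$ is integrable near $-\infty$, so $f(0)>0$. As $Y$ is bounded, $f'(0)=0$.

If the limit is finite and positive, then $\ddot X$ is bounded, so $\dot X\to0$ and $Y$ converges. The limit point is critical, hence equal to $P_2$, and this gives \eqref{P2}.

If $X\to0$, then $h\in(0,\gamma)$ satisfies $X\dot h=-h+o(1)$ by \eqref{yF}. Suppose that $h(s_1)\geq2\varepsilon$ and the error term is below $\varepsilon$ on $(-\infty,s_1]$. Then $\dot h\leq-\varepsilon W$ on that half-line, and $h$ is unbounded. Therefore $h\to0$ and $\dot X/X\to\kappa$, so $X$ and $Y=yX$ decay exponentially. It follows that $h=\dot Y+Z+(N+y/m)Y$ is integrable near $-\infty$. Since $m\frac{d}{ds}\ln(\xi^{-\gamma/m}f)=-h$, we obtain \eqref{P0}.

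Finally, the linearization at $P_2$ has the matrix
$$
\begin{pmatrix}-2&a&0\\ c_2&-c_1&-1\\ 0&0&\ell\end{pmatrix}, \qquad 2c_1-ac_2=2N+\frac{2Y_*}{mX_*}>0.
$$
So $P_2$ is hyperbolic and $\ell$ is its only unstable eigenvalue. The eigenvector $(v_1,v_2,1)$ satisfies $av_2=(\ell+2)v_1$ and $v_1[ac_2-(c_1+\ell)(\ell+2)]=a$, whence $v_1,v_2<0$. The unique branch of the unstable manifold in $\{Z>0\}$ thus starts with $\dot X,\dot Y<0$, and keeps $\dot X<0$. It depends continuously on the parameters and crosses $\{Y=0\}$ transversally.
\end{proof}

\section{The family of good profiles}\label{sec.up}

We use the Kamke--M\"uller comparison theorem \cite[Chapter 3]{Sm95} in the following form. Let $\Phi$ be a $C^1$ vector field on a convex set, whose Jacobian has nonnegative off-diagonal entries. If $v_1'=\Phi(v_1)$, $v_2'\geq\Phi(v_2)$ and $v_1(0)\leq v_2(0)$ componentwise, then $v_1\leq v_2$ for positive times.

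When two orbits are compared, an index $i=1,2$ marks all the quantities of the $i$-th orbit, and we always assume that
\begin{equation}\label{order}
\kappa_1\geq\kappa_2, \qquad b_1\geq b_2.
\end{equation}
In particular $\gamma_1\geq\gamma_2$.

\begin{lemma}[Ascending arcs are unordered]\label{lem.unord}
Take one point on each of two ascending arcs, and suppose that
$$
X_1\geq X_2, \qquad Y_1\leq Y_2, \qquad U_1\leq U_2
$$
at these points. Then the parameters are equal and the points coincide. The same holds if the first arc is replaced by the constant orbit $P_2$.
\end{lemma}

\begin{proof}
Follow both orbits backward from the given points. With primes denoting derivatives in reversed time,
\begin{align*}
W'&=W(aWY-2),\\
Y'&=U+NY+WY(1+Y/m),\\
U'&=-(U+\gamma)\big[\kappa+b(\gamma-WY)\big].
\end{align*}
The off-diagonal derivatives are nonnegative on $\{W>0,\,Y\geq0,\,U\geq-\gamma\}$. By \eqref{order} and $y_2<\gamma_2$, the second orbit is a supersolution of the system with parameters $(\kappa_1,b_1)$. The inequality in the third equation is strict if the parameters differ. By comparison, the differences $\bar W=W_2-W_1$, $\bar Y=Y_2-Y_1$ and $\bar U=U_2-U_1$ remain nonnegative. Consequently
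$$
\bar Y'\geq N\bar Y+\bar U+Y_1\bar W.
$$
As $\bar Y$ is bounded, it vanishes identically. Then so do $\bar U$ and $\bar W$, and the parameters are equal.
\end{proof}

\begin{proposition}\label{prop.family}
For every $X_M>0$ there is exactly one regular orbit whose summit has first coordinate $X_M$. The coordinate $Z_M$ is a continuous, strictly increasing function of $X_M$. The map $X_M\mapsto M=\max f$ is an increasing homeomorphism of $(0,\infty)$.
\end{proposition}

\begin{proof}
Uniqueness and strict monotonicity follow from Lemma \ref{lem.unord}, applied to two summits.

For existence we shoot backward from $(X_M,0,z)$ with $z>\gamma$. The orbit enters
$$
\Omega=\big\{0<Y<\min(\gamma/N,\gamma X)\big\}.
$$
It can be continued while it stays in $\Omega$, since $\dot X/X$ and $\dot Z/Z$ are bounded there. We have $\dot Y<0$ on $\{Y=\gamma/N\}$ and $\dot y<0$ on $\{y=\gamma\}$. A first return to $\{Y=0\}$ is also transversal, by the second fact in Section \ref{sec.local}. Hence leaving $\Omega$ through the top and leaving it through the bottom are disjoint open conditions on $(X_M,z)$.

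The backward orbit of $(X_M,0,\gamma)$ enters $\{Y<0\}$ at once, so the exit is through the bottom for $z$ close to $\gamma$. Inside $\Omega$, after a reversed time $\tau$ we have $Y'\geq ze^{-\sigma\tau}-\gamma$, so the exit is through the top for $z$ large. By connectedness some $z$ gives an orbit that never leaves $\Omega$, and this orbit is regular.

Regular orbits never leave $\Omega$ backward, and this is a closed condition on $(X_M,z)$ in $\{z>\gamma\}$. By \eqref{ZM} and monotonicity, $Z_M$ stays locally in a compact subset of $(\gamma,\infty)$, so it is continuous. The last assertion follows from $M^{m-1}=(\beta/m)e^{2s_M}X_M$, together with \eqref{xi} and \eqref{ZM}.
\end{proof}

Let $(\hat X,0,\hat Z)$ be the summit of the orbit from $P_2$, and $\hat U=\hat Z-\gamma$. Since $\dot X<0$, its ascending arc projects onto a graph $Y=\Gamma(X)$, $\hat X\leq X<X_*$, and $\Gamma(X)<2X/a$.

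\begin{lemma}[Position of the orbit from $P_2$]\label{lem.P2}
(a) A good profile satisfies \eqref{P0} if $X_M<\hat X$ and \eqref{Q1} if $X_M>\hat X$.

(b) If \eqref{order} holds and $(\kappa_1,b_1)\neq(\kappa_2,b_2)$, then $\hat X_1>\hat X_2$ and $\hat U_1>\hat U_2$.
\end{lemma}

\begin{proof}
(a) Consider the union of the graph of $\Gamma$ and the half-line $\{X=X_*,\,Y\geq Y_*\}$. It splits the quadrant $\{X>0,\,Y\geq0\}$ into a left part, where $X<X_*$, and a right part, where $X>\hat X$. No other ascending arc has a projection meeting this curve. Indeed, a point over the graph is ordered with a point of the orbit from $P_2$, and a point over the half-line is ordered with $P_2$ itself; both contradict Lemma \ref{lem.unord}. Hence $X$ is bounded on the arc if $X_M<\hat X$, and bounded away from zero if $X_M>\hat X$. Lemma \ref{lem.origin} gives the claim.

(b) Suppose that $\hat X_1\leq\hat X_2$. Then both graphs are defined on $[\hat X_2,X_{*,2})$, and $\Gamma_1\geq0=\Gamma_2$ at the left end. Near the right end, $\Gamma_1<\Gamma_2$. If $\kappa_1>\kappa_2$, this holds because $\Gamma_1(X_{*,2})<2X_{*,2}/a=Y_{*,2}$. If $\kappa_1=\kappa_2$, it holds because the graphs start from the same point and $\ell_1>\ell_2$.

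At the last intersection of the graphs, Lemma \ref{lem.unord} gives $U_1>U_2$. So $\dot Y_1<\dot Y_2$, while $\dot X_1=\dot X_2<0$. Thus $\Gamma_1'>\Gamma_2'$ there, which is impossible at the last intersection. Hence $\hat X_1>\hat X_2$, and Lemma \ref{lem.unord} then yields $\hat U_1>\hat U_2$.
\end{proof}

\section{Analysis at the edge of the support}\label{sec.edge}

A \emph{descending orbit} is the forward orbit, on its maximal interval $[s_M,s_0)$, of a point $(X_M,0,Z_M)$ with $Z_M>\gamma$. For $s>s_M$ it has $Y<0$ and $U>0$. If $s_0=\ln\xi_0$ is finite, then $f$ and $X$ tend to zero at $s_0$. We put
$$
q=-y\geq0, \qquad h=\gamma+q, \qquad k=\sigma+bq=\kappa+bh, \qquad n=N+\kappa,
$$
so that $\dot W=(2+aq)W$ and $\dot Z=kZ$. The key quantities are
\begin{align}
E&=\dot Y-\kappa Y=q(1+Y/m)-(U+nY), \label{E}\\
H&=a(U+nY)-bZ-\kappa=(a-b)U+anY-\sigma. \label{H}
\end{align}
Differentiating $q=-WY$ and using \eqref{param}, we get
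\begin{equation}\label{q}
\dot q=aqh-WE.
\end{equation}
It follows that
$$
\dot E=-kZ-n(E+\kappa Y)+(aqh-WE)\Big(1+\frac Ym\Big)+\frac qm(E+\kappa Y).
$$
We substitute $q(1+Y/m)=E+U+nY$ in this identity, and differentiate \eqref{H}. The result is
\begin{equation}\label{EH}
\left\{\begin{array}{l}
\dot E=hH+\big[ah-N-W(1+2Y/m)\big]E,\\[1mm]
\dot H=anE+\kappa H+\kappa\sigma+(a-b)(kZ-\kappa U),
\end{array}\right.
\end{equation}
where $kZ-\kappa U>0$.

At the summit, $E=-U_M<0$. If $E$ has a first zero $s_1$, then $H(s_1)\geq0$. By \eqref{EH}, $E$ and $H$ are then positive on $(s_1,s_0)$ and $H$ is increasing there. We call such an orbit \emph{flat}. If $E<0$ throughout, we call it \emph{steep}. When $b=a$ we have $H<0$, so all the orbits are steep.

\begin{proposition}\label{prop.end}
(a) On a flat orbit, $Y>-m$. The profile has an interface of Type II if $p<1$, and $\xi_0=\infty$ if $p=1$.

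(b) On a steep orbit, $\xi_0<\infty$, $q$ increases to $\infty$ with $\dot q>aqh$, and $Y$ decreases to a limit $\Lambda\in[-\infty,0)$. If $\Lambda$ is finite, the profile has an interface of Type I. If $\Lambda=-\infty$, then $(f^m)'(\xi_0)<0$.

(c) If $b<a$, a steep orbit has $\Lambda=-m$ or $\Lambda=-\infty$.

(d) If $b=a$, let $\rho=(\xi_0/\xi_{max})^{\sigma-2}$. Then $\Lambda=-\frac m2(1-\sqrt{1-\rho})$ for $\rho\leq1$, and $\Lambda=-\infty$ for $\rho>1$.
\end{proposition}

\begin{proof}
Let $R=XZ=(m/\beta)^2\xi^{\sigma-2}f^{m+p-2}$ and $\varphi(Y)=-Y(1+Y/m)$. The maximum of $\varphi$ is $\varphi(-m/2)=m/4$, and
\begin{equation}\label{R}
X\dot Y=X(\gamma-NY)+\varphi(Y)-R.
\end{equation}
If $s_0<\infty$, then $R$ has a limit $R_0$ at $s_0$, equal to $0$ if $b<a$ and to $m\rho/4$ if $b=a$. If moreover $Y\to\Lambda\in(-\infty,0)$, then $X\sim a|\Lambda|(s_0-s)$. Since $Y$ converges, \eqref{R} forces
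\begin{equation}\label{root}
\varphi(\Lambda)=R_0.
\end{equation}

\noindent\textbf{Step 1. Steep orbits.} Here $\dot Y<\kappa Y\leq0$, and $\dot X<aY$ gives $s_0<\infty$. The claims about $q$ follow from $q=-Y/X$ and \eqref{q}. If $\Lambda$ is finite, then $(f^m)'=(\beta/m)\xi fY\to0$, and $X\sim a|\Lambda|(s_0-s)$ is the Type I behavior.

Let $\Lambda=-\infty$. By \eqref{yF}, $F$ has a finite limit at $s_0$, which is nonpositive. If it were zero, the monotonicity of $f$ would give $F\geq-C(s_0-s)f$, so $Y$ would be bounded below. The limit is thus negative, that is, $(f^m)'(\xi_0)<0$. This proves (b), and (c) follows from \eqref{root}.

If $b=a$, then $R$ is increasing, and $R>\varphi(Y)$ by \eqref{R}. So $\Lambda<-m/2$ implies $R_0>m/4$, that is, $\rho>1$. Together with \eqref{root}, this proves (d).

\medskip

\noindent\textbf{Step 2. Flat orbits.} On $[s_1,s_0)$ we have $H\geq0$, so $U+nY>0$ by \eqref{H}. Then $Y>-m$ by \eqref{E}. As $Y$ decreases before $s_1$, this holds on the whole orbit, and $0<F\leq m\xi^Nf$. If $p<1$ and $s_0=\infty$, then \eqref{yF} gives, for large $s$,
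$$
\dot F\leq-c\,\xi^{N+\sigma}f^p\leq-c'F^p,
$$
so $F$ vanishes at a finite point. Hence $s_0<\infty$ whenever $p<1$.

Assume that $s_0<\infty$, with $p\leq1$. Then $\int^{s_0}q\,ds=\infty$, because $f\to0$. Since $e^{-\kappa s}Y$ increases after $s_1$, $Y$ has a limit, which by \eqref{root} is $-m$ or $0$. If it were $-m$, the bracket in \eqref{EH} would be positive near $s_0$. Then $\dot E\geq cq$, so $E\to\infty$ and $Y$ would increase to $-m$, contradicting $Y>-m$. Therefore $Y\to0$.

If $p=1$, then $U$ is bounded, and $q(1+Y/m)=\dot Y+U+NY$ makes $q$ integrable. This contradiction shows that $s_0=\infty$ for $p=1$.

If $p<1$, then $Z\to\infty$, and $\omega=q/Z$ solves
$$
X\dot\omega=1-\frac\gamma Z-\big[1+(1-b)Y+(N-2+\sigma)X\big]\omega.
$$
Since $X\leq C(s_0-s)$, the variable $\int W\,ds$ tends to infinity, and so $\omega\to1$. Finally $(f^{1-p})'=-(1-p)\beta^{-1}\xi^{\sigma-1}\omega$, which gives the Type II behavior.
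\end{proof}

In view of this result, we call a descending orbit
\begin{itemize}
\item \emph{subcritical} if it is flat ($b<a$), or if $\rho<1$ ($b=a$);
\item \emph{critical} if it is steep with $\Lambda=-m$ ($b<a$), or if $\rho=1$ ($b=a$);
\item \emph{transversal} if it is steep with $\Lambda=-\infty$.
\end{itemize}
Every descending orbit belongs to exactly one of these classes.

\begin{lemma}[Continuity]\label{lem.cont}
For $b<a$, being subcritical and being transversal are open conditions on $(X_M,Z_M,\kappa,b)$. For $b=a$, $\rho$ is a continuous function of $(X_M,Z_M,\kappa)$.
\end{lemma}

\begin{proof}
For $b<a$ the two conditions mean that $E>0$ somewhere and that $Y<-m$ somewhere, respectively. For $b=a$ we have $\rho=\frac4mX_MZ_Me^{(\sigma-2)(s_0-s_M)}$. The lifespan $s_0-s_M$ is lower semicontinuous by continuous dependence. It is upper semicontinuous because $\dot q>aq^2$ gives $s_0-s\leq1/(aq(s))$, and $q\to\infty$.
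\end{proof}

\begin{lemma}[Large and small summits]\label{lem.ends}
Fix $b$ and consider descending orbits satisfying \eqref{ZM}.

(a) For fixed $\kappa$, the orbit is transversal if $X_M$ is large.

(b) The orbit is subcritical if $X_M$ is small, uniformly for $\kappa$ in bounded sets. If $b=a$, then $\rho\to0$ as $X_M\to0$, with the same uniformity.
\end{lemma}

\begin{proof}
We measure $s$ from the summit, and note that $Z\geq\gamma e^{\sigma s}$.

(a) If the orbit is not transversal, then $Y>-m$ and $\dot X\geq-2X-(m-1)$. Given $L>0$, for $X_M$ large the orbit exists and has $X\geq1$ on $[0,L]$. There $\dot Y\leq\gamma+Nm+m/4-\gamma e^{\sigma s}$. For $L$ large this gives $Y(L)<-m$, a contradiction.

(b) Suppose that the orbit is steep and $X_M\leq1/N$, so that $W\geq N$. For $s\geq\sigma^{-1}\ln2$ we have $U\geq2$, and \eqref{yF} gives
$$
\dot q=q^2-(N-2)q+W(U-q)\geq1 \qquad \text{while } q\leq1.
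$$
After $q$ reaches $1$, the orbit lasts at most $1/a$. The lifespan is thus at most $\sigma^{-1}\ln2+1+1/a$. Since $\dot R\leq\sigma R$,
$$
R\leq2\gamma(1+\sigma/N)e^{\sigma(1+1/a)}X_M.
$$
This proves the claim for $b=a$. If $b<a$, a steep orbit crosses $\{Y=-m/2\}$ with $\dot Y<0$, and there $R>m/4$ by \eqref{R}. So the orbit is flat for $X_M$ small.
\end{proof}

\section{A comparison principle for descending orbits}\label{sec.comp}

The system is not competitive in $\{Y<0\}$. Monotonicity can nevertheless be recovered by using $q$ as independent variable and changing the unknowns at the point where $\Delta f^m$ first vanishes.

\begin{proposition}\label{prop.comp}
Assume \eqref{order}, and consider two descending orbits with $X_{M,1}>X_{M,2}$ and $U_{M,1}>U_{M,2}$. If the second orbit is steep, then so is the first, and $\Lambda_1\leq\theta\Lambda_2$ for some $\theta>1$.
\end{proposition}

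\begin{proof}
Let
$$
Q(q)=q^2-(N-2)q, \qquad B=W(q-U)=\frac{\xi^2\Delta f^m}{f^m}, \qquad G=\dot q=Q-B.
$$
Using $WZ=Wh-B$ and $2+aq+k=(a+b)h$, we find
\begin{equation}\label{B}
\dot B=(2+aq)B+W(G-kZ)=(a+b)hB-W(hk-G).
\end{equation}
At the summit $B<0<G$. On the second orbit, $q$ runs over $[0,\infty)$ and $G_2>aqh_2$. For equal values of $q$ we have $h_1\geq h_2$ and $k_1\geq k_2$. We divide the proof into four steps.

\medskip

\noindent\textbf{Step 1. The case in which $B_1$ never vanishes.} On the first orbit, $\xi^{N-1}(f^m)'=(\beta/m)\xi^NfY$ is then decreasing, so $\xi^Nf|Y|\geq c>0$ near $s_0$. If this orbit were flat, we would have $\xi^Nf\geq c/m$. Hence $s_0=\infty$ and $\dot F\to-\infty$ by \eqref{yF}, contradicting $F>0$. The orbit is therefore steep. As $f\to0$, we get $\Lambda_1=-\infty$, and we are done.

From now on, $B_1$ has a first zero, and $\bar q$ denotes the value of $q$ there.

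\medskip

\noindent\textbf{Step 2. Comparison up to $\bar q$.} At a zero of $G$ with $B\leq0$, \eqref{B} gives $\dot G=-(2+aq)B+WkZ>0$. So $G_1>0$ up to and including the first zero of $B_1$. On $[0,\bar q]$ both orbits are thus parametrized by $q$, and
\begin{equation}\label{WU}
\frac{d\ln W}{dq}=\frac{2+aq}{G}, \qquad \frac{dU}{dq}=\frac{(U+\gamma)k}{G}, \qquad G=Q+W(U-q).
\end{equation}
At $q=0$ we have $W_1<W_2$ and $U_1>U_2$. Consider the first $q\leq\bar q$, if any, at which one of these becomes an equality.
\begin{itemize}
\item If $W_1=W_2$ and $U_1>U_2$, then $G_1>G_2$. So $W_1/W_2$ has negative derivative, which is impossible.
\item If $U_1=U_2$, $W_1<W_2$ and $q<\bar q$, then $U_1>q$ gives $G_1<G_2$. So $U_1-U_2$ has positive derivative, which is impossible.
\item If both are equalities, then $G_1=G_2$. For distinct parameters, $U_1-U_2$ again has positive derivative. For equal parameters, uniqueness for \eqref{WU} is violated.
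\end{itemize}
Hence $W_1<W_2$ and $U_2\leq U_1=\bar q$ at $\bar q$. That is,
\begin{equation}\label{start}
W_1(\bar q)<W_2(\bar q), \qquad G_1(\bar q)=Q(\bar q)\geq G_2(\bar q).
\end{equation}

\noindent\textbf{Step 3. A lower bound for $G_1$.} In this step we drop the index $1$. We claim that, after the first zero of $B$, we have $G\geq hk$ as long as $k\geq aq$. Set
$$
D=hk-G, \qquad S(q)=Q-hk=(1-b)q^2-(N-2+\sigma+b\gamma)q-\gamma\sigma,
$$
so that $D=B-S$. At the first zero of $B$ we have $\dot B\geq0$. Hence $D\leq0$ by \eqref{B}, and $S(\bar q)\geq0$. Since $S$ is convex and $S(0)<0$, we have $S\geq0$ on $[\bar q,\infty)$. As long as $D\leq0$, $q$ increases, and so $q\geq\bar q$.

At a zero of $D$ we have $B=S$ and $G=hk$, and \eqref{B} gives
$$
\dot D=h\big[(a+b)S-kS'\big].
$$
Notice that $W$ has disappeared. If $k\geq aq$, then $\gamma k>2q$ by \eqref{param}, and therefore
$$
qS'-2S=(N-2+\kappa)q+2\gamma k>0.
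$$
For $q\geq\bar q$ this yields $S'>0$ and
$$
kS'\geq aqS'>2aS\geq(a+b)S.
$$
Thus $\dot D<0$ at any such zero, and the claim follows.

\medskip

\noindent\textbf{Step 4. Comparison beyond $\bar q$.} Let $I=[\bar q,\hat q)$ be the maximal interval on which the first orbit is parametrized by $q$ with $G_1>0$ and $W_1<W_2$. On $I$,
\begin{equation}\label{max}
\max(G_1,G_2)\geq h_2k_2.
\end{equation}
Indeed, if $k_2\leq aq$, then $G_2>aqh_2\geq h_2k_2$. Otherwise $k_1-aq=\sigma_1-(a-b_1)q$ is positive at $q$, hence on $[0,q]$, and Step 3 gives $G_1\geq h_1k_1\geq h_2k_2$.

By \eqref{B}, $dG_2/dq=\Psi(q,G_2,W_2)$, where
$$
\Psi(q,G,W)=Q'-\frac{(a+b_2)h_2(Q-G)}{G}+\frac{W(h_2k_2-G)}{G}.
$$
Since $k_1W_1Z_1\geq k_2(W_1h_1-B_1)\geq k_2(W_1h_2-B_1)$, the first form of \eqref{B} also gives $dG_1/dq\geq\Psi(q,G_1,W_1)$.

Now $\Psi$ is locally Lipschitz in $G>0$, and nonincreasing in $W$ when $G\geq h_2k_2$. We replace both $G_1$ and $G_2$ by their maximum, and use \eqref{max} and $W_1<W_2$. On compact subintervals of $I$ this gives
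$$
\frac{d}{dq}(G_1-G_2)\geq-C|G_1-G_2|.
$$
By \eqref{start}, $G_1\geq G_2$ on $I$. Then $W_1/W_2$ is nonincreasing by \eqref{WU}, so
$$
W_1\leq W_2/\theta \quad\text{on } I, \qquad \theta=W_2(\bar q)/W_1(\bar q)>1.
$$
If $\hat q$ were finite, $G_1\geq G_2$ would be bounded away from zero on $I$. The first orbit would stay in a compact set, and both inequalities defining $I$ would persist beyond $\hat q$. Thus $\hat q=\infty$, and
$$
Y_1=-q/W_1\leq\theta Y_2 \qquad\text{for all } q\geq\bar q.
$$
It remains to see that the first orbit is steep. This is automatic if $b_1=a$. If $b_1<a$, then $b_2<a$ and $\Lambda_2\leq-m$. So $Y_1<-m$ for large $q$, and the orbit is not flat. Letting $q\to\infty$ ends the proof.
\end{proof}

\section{Classification of profiles. Proof of Theorems \ref{th.class} and \ref{th.sigma}}\label{sec.proofs}

Both theorems follow from the next lemma.

\begin{lemma}[Monotone families]\label{lem.mono}
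Fix $b$, and let $\mathcal O_\lambda$, $\lambda>0$, be descending orbits. Assume that $X_M$, $U_M$ and $\kappa$ are continuous in $\lambda$, the first two strictly increasing and the third nondecreasing. Assume also that $\mathcal O_\lambda$ is subcritical for small $\lambda$ and transversal for large $\lambda$. Then there is $\lambda_c$ such that $\mathcal O_\lambda$ is subcritical for $\lambda<\lambda_c$, critical for $\lambda=\lambda_c$, and transversal for $\lambda>\lambda_c$. If $b=a$, then $\rho$ is strictly increasing on $(0,\lambda_c]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.cont} and connectedness, some $\mathcal O_{\lambda_c}$ is critical. For $\lambda>\lambda_c$, Proposition \ref{prop.comp} shows that $\mathcal O_\lambda$ is steep with $\Lambda(\lambda)<\Lambda(\lambda_c)$. By Proposition \ref{prop.end}, $\Lambda(\lambda)=-\infty$.

For $\lambda<\lambda_c$, if $\mathcal O_\lambda$ is steep, Proposition \ref{prop.comp} gives $\Lambda(\lambda)>\Lambda(\lambda_c)$. If $b<a$ this is impossible, so $\mathcal O_\lambda$ is flat. If $b=a$ it means that $\rho<1$. In the latter case, Proposition \ref{prop.comp} also shows that $\Lambda$ is strictly decreasing on $(0,\lambda_c]$, so $\rho$ is strictly increasing there.
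\end{proof}

\begin{proof}[Proof of Theorem \ref{th.class}]
The shape of the good profiles and their parametrization by $M$ are given by Lemmas \ref{lem.shape} and \ref{lem.origin} and Proposition \ref{prop.family}. Part 1 is Lemma \ref{lem.P2}(a), with $M_*$ corresponding to $\hat X$.

By Proposition \ref{prop.family} and Lemma \ref{lem.ends}, Lemma \ref{lem.mono} applies to the descending orbits of the profiles $f_M$, with $\lambda=M$. We set $M_c=\lambda_c$, and Parts 2 and 3 follow from Proposition \ref{prop.end}. If $m+p=2$, then $\rho$ is continuous and strictly increasing on $(0,M_c]$. It tends to $0$ as $M\to0$ and equals $1$ at $M_c$. This is Part 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sigma}]
Let $\mathcal O(\kappa,b)$ be the descending part of the orbit from $P_2$. By Theorem \ref{th.class}, it is subcritical, critical or transversal according to whether $M_*<M_c$, $M_*=M_c$ or $M_*>M_c$.

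We begin with $b=0$ and $\kappa=\sqrt{2\nu}$. Then $X_*=(m-1)/\kappa$, and substitution in \eqref{syst} shows that the segment
$$
Y=\gamma X-m, \qquad Z=\gamma\Big(\kappa+N+\frac\gamma m\Big)(X_*-X), \qquad 0<X<X_*,
$$
is an orbit, with $\dot X=-\kappa(X_*-X)$. Its profile is
$$
f(\xi)=\xi^{2/(m-1)}\left[\frac{m-1}{2m\nu}-\frac{(m-1)^2\,\xi^{\sigma}}{m(\sigma+2)(m\sigma+\nu)}\right]_+^{1/(m-1)}, \qquad \sigma=\sqrt{2\nu}.
$$
This is the $N$-dimensional form of the explicit solution found in \cite{IS19}. On this orbit $E=-2m$ and $\Lambda=-m$, so $\mathcal O(\sqrt{2\nu},0)$ is critical.

Now fix $b$. By Lemmas \ref{lem.origin} and \ref{lem.P2}(b), $\hat X$ and $\hat U$ are continuous and strictly increasing in $\kappa$. As $\kappa\to0$ we have $\hat X<X_*\to0$, so $\mathcal O(\kappa,b)$ is subcritical by Lemma \ref{lem.ends}(b). For $\kappa>\sqrt{2\nu}$, we compare it with the explicit orbit by means of Lemma \ref{lem.P2}(b) and Proposition \ref{prop.comp}. This gives $\Lambda<-m$, so $\mathcal O(\kappa,b)$ is transversal. Lemma \ref{lem.mono} with $\lambda=\kappa$ yields a threshold $\kappa_*(b)$, and the corresponding exponent $\sigma_*$ satisfies Parts 1--3.

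If $b_1>b_2$, the same comparison with the critical orbit $\mathcal O(\kappa_*(b_2),b_2)$ shows that $\mathcal O(\kappa_*(b_2),b_1)$ is transversal. Hence $\kappa_*(b_1)<\kappa_*(b_2)$. Since $\kappa_*(0)=\sqrt{2\nu}$, we obtain \eqref{bound} and its case of equality.

Finally, let $b<a$ and let $\varepsilon>0$ be small. The orbit $\mathcal O(\kappa_*(b)-\varepsilon,b')$ is subcritical and $\mathcal O(\kappa_*(b)+\varepsilon,b')$ is transversal for $b'=b$, and so for $b'$ near $b$ by Lemma \ref{lem.cont}. This proves the continuity of $\kappa_*$.
\end{proof}

\noindent\textbf{Remark.} For $m+p=2$ the proof gives more. Along the profiles satisfying \eqref{P2}, the quantity $(\xi_0/\xi_{max})^{\sigma-2}$ increases continuously and strictly from $0$ to $1$ as $\sigma$ runs over $(2,\sigma_*]$.

\section{Non-uniqueness for $p$ close to $m$. Proof of Theorem \ref{th.mult}}\label{sec.mult}

In this section $N=1$, $1<p<m$ and $0<\sigma\leq1$. We shoot backward from the interface, as in \cite{IS21, IS20a}. The change of variables of Section \ref{sec.local} remains valid, now with $b<0$. Eliminating $Z$ by \eqref{xi} and multiplying the vector field by $X$, we get the $C^1$ system
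$$
X'=X(aY-2X), \qquad Y'=X(\gamma-Y)+\varphi(Y)-c\,e^{\ell s}|X|^{1-b/a}, \qquad s'=X.
$$
It has the line of critical points $(0,-m,\ln\xi_0)$, with normal eigenvalues $1-m$ and $1$. Each point of this normally hyperbolic line has a one-dimensional stable manifold, which depends continuously on the point \cite{HPS}. We thus obtain solutions $f(\cdot;\xi_0)$ with an interface of Type I at $\xi_0$, depending continuously on $\xi_0$.

We also need an elementary fact. If $w>0$, $w'\geq0$ and $w''\geq cw^{1/m}$ on $(0,r]$, then
\begin{equation}\label{nondeg}
w(r)\geq c'r^{2m/(m-1)}, \qquad c'=c'(c,m)>0.
\end{equation}
It follows by integrating $(w')^2\geq c''(w-w(0))^{1+1/m}$.

\begin{proof}[Proof of Theorem \ref{th.mult}]
Let $\mu=(m-1)/2m$ and $\xi^i=(2i+1)\pi/4\mu$ for $i=0,\dots,j$. We only consider $\xi_0\in[\xi^0,\xi^j]$.

\medskip

\noindent\textbf{Step 1. The limit $p\to m$, with $\sigma$ fixed.} Here $\beta\to0$ and $\alpha\to1/(m-1)$. The functions $g=f^m$ and $J=g'+\beta\xi f$ vanish at $\xi_0$ and solve
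$$
g'=J-\beta\xi g^{1/m}, \qquad J'=(\alpha+\beta)g^{1/m}-\xi^{\sigma}g^{p/m}.
$$
There are $c,\varepsilon>0$, independent of $\xi_0$ and of $p$ near $m$, such that $J'\geq cg^{1/m}$ when $g\leq\varepsilon$. Going backward from $\xi_0$, as long as $g\leq\varepsilon$ we have $J<0$ and $g\geq w:=-\int_\xi^{\xi_0}J$, hence $w''\geq cw^{1/m}$. By \eqref{nondeg} and the continuity of the vector field,
$$
c'(\xi_0-\xi)^{2m/(m-1)}\leq g\leq\varepsilon
$$
on a left neighborhood of $\xi_0$ of fixed length.

Take any sequences $p_n\to m$ and $\xi_{0,n}\to\xi_0$. A subsequence of the solutions converges on that neighborhood to a positive solution of
\begin{equation}\label{limit}
g''=\frac{g^{1/m}}{m-1}-\xi^{\sigma}g, \qquad g(\xi_0)=g'(\xi_0)=0.
\end{equation}
Its energy
$$
\mathcal E=\frac12(g')^2-\frac{m}{m^2-1}g^{1+1/m}+\frac12\xi^{\sigma}g^2
$$
satisfies $\mathcal E'=\frac\sigma2\xi^{\sigma-1}g^2$. So $\mathcal E<0$ to the left of $\xi_0$, and the solution extends as a positive function to $[0,\xi_0)$. By continuous dependence, the convergence holds in $C^1$ up to $\xi=0$.

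Consequently, for $p$ close to $m$, every $f(\cdot;\xi_0)$ with $\xi_0\in[\xi^0,\xi^j]$ is positive on $[0,\xi_0)$. In particular $g'(0;\xi_0)$ is continuous in $\xi_0$.

\medskip

\noindent\textbf{Step 2. The limit $\sigma\to0$ in \eqref{limit}.} Solutions of \eqref{limit} that are positive on $[0,\xi_0)$ have $\mathcal E\leq0$, so they are bounded in $C^2$ uniformly in $\sigma$. Any $C^1$ limit as $\sigma\to0$ is a nonnegative solution of $g''=g^{1/m}/(m-1)-g$ with zero energy.

Such a limit cannot vanish on an interval. Otherwise we could apply \eqref{nondeg} to the approximating solutions, starting from the midpoint of the interval in a direction in which they do not decrease, and reach a contradiction. The limit is therefore
$$
C_m\big|\sin\mu(\xi_0-\xi)\big|^{2m/(m-1)}, \qquad C_m>0.
$$
For $\xi_0=\xi^i$, its derivative at $\xi=0$ has the sign $(-1)^{i+1}$.

\medskip

\noindent\textbf{Step 3. End of the proof.} Fix $\sigma$ so small that, for $\xi_0=\xi^i$ and $i=0,\dots,j$, every positive solution of \eqref{limit} has $g'(0)$ of sign $(-1)^{i+1}$. Then fix $p$ close to $m$. By Step 1, the continuous function $\xi_0\mapsto g'(0;\xi_0)$ changes sign on each of the $j$ intervals $[\xi^{i-1},\xi^i]$. Its zeros give $j$ different profiles satisfying \eqref{Q1}, each with an interface of Type I.
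\end{proof}

\begin{thebibliography}{99}

\bibitem{dPV90} A. de Pablo and J. L. V\'azquez, \emph{The balance between strong reaction and slow diffusion}, Comm. Partial Differential Equations 15 (1990), 159--183.

\bibitem{dPV91} A. de Pablo and J. L. V\'azquez, \emph{Travelling waves and finite propagation in a reaction-diffusion equation}, J. Differential Equations 93 (1991), 19--61.

\bibitem{FIS} R. Ferreira, R. G. Iagar and A. S\'anchez, \emph{Blow-up rates and sets for a quasilinear diffusion equation with weighted source}, arXiv:2604.05101.

\bibitem{Hi88} M. W. Hirsch, \emph{Systems of differential equations which are competitive or cooperative. III. Competing species}, Nonlinearity 1 (1988), 51--71.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{ILS} R. G. Iagar, M. Latorre and A. S\'anchez, \emph{Blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, arXiv:2205.09407.

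\bibitem{IMS} R. G. Iagar, A. I. Mu\~noz and A. S\'anchez, \emph{Self-similar blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, arXiv:2108.09088.

\bibitem{IS19} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction with linear growth}, arXiv:1809.00552.

\bibitem{IS20a} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a reaction-diffusion equation with critical weighted reaction}, Nonlinear Anal. 191 (2020), 111628.

\bibitem{IS20b} R. G. Iagar and A. S\'anchez, \emph{Self-similar blow-up profiles for a reaction-diffusion equation with strong weighted reaction}, Adv. Nonlinear Stud. 20 (2020), 867--894.

\bibitem{IS21} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction}, arXiv:1811.10330.

\bibitem{IS22} R. G. Iagar and A. S\'anchez, \emph{Self-similar blow-up profiles for a reaction-diffusion equation with critically strong weighted reaction}, arXiv:2006.01076.

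\bibitem{Sm95} H. L. Smith, \emph{Monotone Dynamical Systems}, Mathematical Surveys and Monographs 41, American Mathematical Society, 1995.

\end{thebibliography}

\end{document}
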